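\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform convergence of semigroups: an elementary proof]{An elementary proof of the rate of uniform convergence of continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza showed that every continuous semigroup $\{\Phi_t\}$ of holomorphic self-maps of the unit disc satisfies
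\[
\sup_{z\in\D}|\Phi_t(z)-z|=O(\sqrt t).
\]
Their proof relies on harmonic measure and on a theorem of Lavrentiev. We give a short proof from Cauchy's theorem, Harnack's inequality and the Schwarz--Pick lemma. It handles elliptic and non-elliptic semigroups in a single computation, and it produces an explicit constant which is sharp for every position of the Denjoy--Wolff point.

The same method proves their characterization of the semigroups in the right half-plane, with Denjoy--Wolff point $\infty$, that converge uniformly to the identity. In both cases, the idea is to integrate the reciprocal of the infinitesimal generator along the chord joining two points of an orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Berkson and Porta \cite{BP}, a continuous semigroup $\{\Phi_t\}$ in the unit disc $\D$ is the flow of a vector field of the form
\begin{equation}\label{eq:BP}
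G(z)=(z-\tau)(\overline\tau z-1)p(z),
\end{equation}
where $|\tau|\le1$ and $p$ is holomorphic with $\Re p\ge0$. The monograph \cite{BCD} gives a full account of the theory. The field $G$ may be unbounded, and the definition of a semigroup only asks that $\Phi_t$ tend to the identity on compact sets as $t\to0^+$.

Gumenyuk \cite[Proposition 3.2]{Gum} discovered that the convergence is nevertheless uniform on $\D$. His proof, like that of Anderson, Jovovic and Smith \cite{AJS}, uses the absence of Koebe arcs for univalent functions and gives no rate. The optimal rate was found by Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite[Theorem 1.1]{CGR}. The purpose of this note is to give a simpler proof of their result, which is the first assertion below. The value of the constant is a by-product.

\begin{theorem}\label{thm:disc}
Every continuous semigroup $\{\Phi_t\}$ in $\D$ admits a constant $C>0$ for which
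\[
|\Phi_t(z)-z|\le C\sqrt t,\qquad z\in\D,\ t>0.
\]
If its infinitesimal generator is \eqref{eq:BP} with $\Re p>0$, then one can take
\[
C=\frac{2(1+|\tau|)}{\sqrt{\Re(1/p(0))}}.
\]
\end{theorem}

Example \ref{ex:sharp} shows that the factor $2(1+|\tau|)$ cannot be lowered for any $\tau$.

We also obtain a short proof of the second main result of that paper, \cite[Theorem~1.2]{CGR}. Write $\C_\varepsilon=\{z\in\C:\Re z>\varepsilon\}$ and $\C_+=\C_0$.

\begin{theorem}\label{thm:half}
For the continuous semigroup $\{\Phi_t\}$ generated by a holomorphic map $H:\C_+\to\C_+$, these six conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ is bounded on $\C_\varepsilon$ for some $\varepsilon>0$.
\item[(ii)] $H$ is bounded on $\C_\varepsilon$ for every $\varepsilon>0$.
\item[(iii)] For some $K,\varepsilon_0>0$, we have $|H|\le K/\varepsilon$ on $\C_\varepsilon$ whenever $0<\varepsilon<\varepsilon_0$.
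\item[(iv)] For some $C,t_0>0$, we have $|\Phi_t(z)-z|\le C\sqrt t$ on $\C_+$ whenever $0\le t<t_0$.
\item[(v)] $\Phi_t(z)\to z$ uniformly on $\C_+$ as $t\to0^+$.
\item[(vi)] $\Phi_t(z)\to z$ uniformly on $\C_\varepsilon$ as $t\to0^+$, for some $\varepsilon>0$.
\end{itemize}
\end{theorem}

The proofs in \cite{CGR} are the only earlier ones known to us. They replace a piece of an orbit by a monotone curve and use this curve to build a Jordan domain. A theorem of Lavrentiev \cite{Lav} then shows that the generator is large on a set of substantial harmonic measure. The construction is carried out once for the half-plane and again for non-elliptic semigroups in the disc.

Here the shape of the orbit plays no role. In $\C_+$, the time needed to travel from $a$ to $b$ is $\int_a^b dw/H(w)$, and we compute this integral along the segment $[a,b]$. Integrating a function of positive real part along a segment is the classical device behind the univalence criterion of Noshiro, Warschawski and Wolff \cite{Nos,War,Wol}. That criterion is a standard tool for the Koenigs function, which is a primitive of $1/H$ (see, e.g., \cite{BCD2}). Our observation is that, since the integral is \emph{real}, the device gives a weighted estimate in which the direction of the segment cancels out. This is Lemma \ref{lem:chord}. The passage from the disc to the half-plane by an exponential or a Cayley map is also used in \cite{CGR}, but no result of that paper enters our proofs.

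Section \ref{sec:semigroups} fixes the background on semigroups, and Section \ref{sec:prelim} contains the estimate along chords. Theorem \ref{thm:half} is proved in Section \ref{sec:half} and Theorem \ref{thm:disc} in Section \ref{sec:disc}. These two sections are independent, so a reader interested only in the disc can go directly from Lemma \ref{lem:chord} to Section \ref{sec:disc}.

\section{Continuous semigroups}\label{sec:semigroups}

Let $\Omega$ be $\D$ or $\C_+$. A \emph{continuous semigroup} in $\Omega$ is a family $\{\Phi_t\}_{t\ge0}$ of holomorphic self-maps of $\Omega$ such that $\Phi_0$ is the identity, $\Phi_{s+t}=\Phi_s\circ\Phi_t$ for $s,t\ge0$, and $\Phi_t\to\Phi_0$ locally uniformly as $t\to0^+$. We use only the following basic facts about them (see also \cite{BCD}).

\begin{theorem}[Berkson--Porta \cite{BP}]\label{thm:BP}
\leavevmode
\begin{itemize}
\item[a)] Each continuous semigroup in $\Omega$ has a holomorphic \emph{infinitesimal generator} $H:\Omega\to\C$. That is, for $z\in\Omega$, the orbit $t\mapsto\Phi_t(z)$ is the unique solution of $x'=H(x)$, $x(0)=z$.
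\item[b)] The generator of a continuous semigroup in $\D$ has the form \eqref{eq:BP}, with $|\tau|\le1$ and $p:\D\to\overline{\C_+}$ holomorphic.
\item[c)] Each holomorphic map $H:\C_+\to\C_+$ generates a continuous semigroup in $\C_+$.
\end{itemize}
\end{theorem}

For a non-trivial semigroup, the point $\tau$ in b) is its Denjoy--Wolff point.

\section{Preliminaries}\label{sec:prelim}

Both theorems come from the next lemma.

\begin{lemma}\label{lem:chord}
Let $H:\C_+\to\C_+$ be holomorphic, let $\{\Phi_t\}$ be the semigroup it generates, and put $q=1/H$. If $a\in\C_+$, $t>0$ and $b=\Phi_t(a)$, then
\begin{equation}\label{eq:chord}
\int_{[a,b]}|w-a|\,\frac{\Re q(w)}{\Re w}\,|dw|\le t.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Re H>0$, we have $\Re q>0$, and the real part increases strictly along orbits. Hence $b-a=de^{i\theta}$ with $d>0$ and $\cos\theta>0$. Put $w_r=a+re^{i\theta}$. By Cauchy's theorem, $q$ has the same integral along the orbit from $a$ to $b$ as along the segment $[a,b]$, so
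\[
t=\int_0^t q(\Phi_u(a))\,H(\Phi_u(a))\,du=e^{i\theta}\int_0^d q(w_r)\,dr.
\]
Multiply by $e^{-i\theta}$ and take real parts. As $\Re w_r\ge r\cos\theta$, we get
\[
t\cos\theta=\int_0^d\Re q(w_r)\,dr\ge\cos\theta\int_0^d r\,\frac{\Re q(w_r)}{\Re w_r}\,dr.
\]
Now divide by $\cos\theta$.
\end{proof}

For Theorem \ref{thm:half} we also need a half-plane form of the classical Borel--Carath\'eodory inequality.

\begin{lemma}\label{lem:BC}
If $f:\C_+\to\C_+$ is holomorphic and $\zeta,w\in\C_+$, then
\[
|f(\zeta)-f(w)|\le\frac{|\zeta-w|\,|\zeta+\overline w|}{\Re\zeta}\cdot\frac{\Re f(w)}{\Re w}.
\]
\end{lemma}

\begin{proof}
Let $\rho=|\zeta-w|/|\zeta+\overline w|<1$. The Schwarz--Pick lemma gives
\[
|f(\zeta)-f(w)|\le\rho\,|f(\zeta)+\overline{f(w)}|\le\rho\,|f(\zeta)-f(w)|+2\rho\Re f(w).
\]
It remains to note that
\[
\frac{2\rho}{1-\rho}\le\frac{4\rho}{1-\rho^2}=\frac{|\zeta-w|\,|\zeta+\overline w|}{\Re\zeta\,\Re w}.\qedhere
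\]
\end{proof}

\section{Semigroups in the right half-plane: proof of Theorem \ref{thm:half}}\label{sec:half}

Throughout this section, $H:\C_+\to\C_+$ is holomorphic, $\{\Phi_t\}$ is its semigroup and $q=1/H$. We first show that an orbit can cover a distance $d$ quickly only if $H$ is large at the point lying $d$ units to the right of its starting point.

\begin{theorem}\label{thm:local}
Let $a\in\C_+$ and $d,t>0$. If $|\Phi_t(a)-a|\ge d$, then $d\le18\,t\,|H(a+d)|$.
\end{theorem}

\begin{proof}
Decreasing $t$ strengthens the conclusion, so we may assume that $t$ is the first time at which $|\Phi_t(a)-a|=d$. Put $b=\Phi_t(a)$ and $\zeta=a+d$. By Cauchy's theorem,
\[
\left|\int_{[a,b]}(w-a)\,q(w)\,dw\right|=\left|\int_0^t(\Phi_u(a)-a)\,du\right|\le dt.
\]
For $w\in[a,b]$ we have $|\zeta-w|\le2d$ and $|\zeta+\overline w|\le2\Re\zeta+2d\le4\Re\zeta$. Thus Lemma~\ref{lem:BC} gives $|q(\zeta)-q(w)|\le8d\,\Re q(w)/\Re w$, and Lemma \ref{lem:chord} yields
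\[
\left|\int_{[a,b]}(w-a)\,\bigl(q(\zeta)-q(w)\bigr)\,dw\right|\le8dt.
\]
The two integrals over $[a,b]$ add up to $\frac12(b-a)^2q(\zeta)$. Therefore $\frac12d^2|q(\zeta)|\le9dt$, which is the claim.
\end{proof}

This recovers, with explicit constants, the finer rates obtained in \cite[Section 4]{CGR}.

\begin{corollary}\label{cor:alpha}
Let $0\le\alpha\le1$, and suppose that $|H|\le K\varepsilon^{-\alpha}$ on $\C_\varepsilon$ whenever $0<\varepsilon<\varepsilon_0$. Then
\[
|\Phi_t(z)-z|\le(18Kt)^{\frac1{1+\alpha}},\qquad z\in\C_+,\quad 0<t<\frac{\varepsilon_0^{1+\alpha}}{18K}.
\]
\end{corollary}

\begin{proof}
Take any $d$ with $(18Kt)^{1/(1+\alpha)}<d<\varepsilon_0$. Since $z+d\in\C_d$, we have $18t|H(z+d)|\le18Ktd^{-\alpha}<d$. Hence $|\Phi_t(z)-z|<d$ by Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Corollary \ref{cor:alpha} with $\alpha=1$ gives (iii)$\Rightarrow$(iv). The chains (iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(v)$\Rightarrow$(vi) are immediate. Two implications are left.

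(i)$\Rightarrow$(iii). As in \cite{CGR}, this follows from the Schwarz--Pick lemma. Suppose that $|H|\le M$ on $\C_{\varepsilon_0}$, and let $z\in\C_\varepsilon$ with $0<\varepsilon<\varepsilon_0$. Apply Lemma \ref{lem:BC} to $H$ with $\zeta=z$ and $w=z+\varepsilon_0$. Since $|\zeta+\overline w|\le2\Re w$, we obtain
\[
|H(z)|\le M+\frac{2\varepsilon_0M}{\Re z}\le\frac{3\varepsilon_0M}{\varepsilon}.
\]

(vi)$\Rightarrow$(i). We use the usual averaging argument of semigroup theory. Choose $t>0$ such that $|\Phi_u(z)-z|\le1$ for $z\in\C_\varepsilon$ and $0\le u\le t$. Let $z\in\C_{\varepsilon+2}$. Cauchy's estimate gives $|\Phi_u'(z)-1|\le1/2$ for these $u$. Differentiating $\Phi_{u+s}(z)=\Phi_u(\Phi_s(z))$ at $s=0$ gives $\partial_u\Phi_u(z)=\Phi_u'(z)H(z)$. Consequently,
\[
1\ge|\Phi_t(z)-z|=|H(z)|\left|\int_0^t\Phi_u'(z)\,du\right|\ge\frac t2\,|H(z)|,
\]
and $H$ is bounded on $\C_{\varepsilon+2}$.
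\end{proof}

\section{Semigroups in the unit disc: proof of Theorem \ref{thm:disc}}\label{sec:disc}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Write the generator as $G=Xp$, where $X(z)=(z-\tau)(\overline\tau z-1)$. On $\D$ we have $|X|\le L:=(1+|\tau|)^2$. If $\Re p$ vanishes at some point, then $p$ is a constant $i\beta$ with $\beta\in\R$, and
\[
|\Phi_t(z)-z|\le\min\{2,4|\beta|t\}\le\sqrt{8|\beta|t}.
\]
So assume that $\Re p>0$, and put $c=\Re(1/p(0))>0$. Fix $t>0$ and $z\in\D$. We may suppose that $z\ne\tau$, because a zero of $G$ is fixed by the semigroup.

Step I: \emph{Passing to the half-plane.} Define
\[
F(w)=\frac{\tau+e^{-(1-|\tau|^2)w}}{1+\overline\tau e^{-(1-|\tau|^2)w}}\quad\text{if }|\tau|<1,
\qquad
F(w)=\tau\,\frac{2w-1}{2w+1}\quad\text{if }|\tau|=1.
\]
In either case $F$ maps $\C_+$ onto $\D\setminus\{\tau\}$, and differentiation shows that $F'=X\circ F$. In particular, $|F'|\le L$. Let $\{\Psi_u\}$ be the semigroup in $\C_+$ generated by $H=p\circ F$. Choose $a\in\C_+$ with $F(a)=z$, and put $b=\Psi_t(a)$. Since $F'H=G\circ F$, the curve $u\mapsto F(\Psi_u(a))$ solves $x'=G(x)$, $x(0)=z$. Hence $F(b)=\Phi_t(z)$.

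Step II: \emph{Estimating along the chord.} Let $q=1/H=(1/p)\circ F$. Harnack's inequality for $\Re(1/p)$, followed by the Schwarz--Pick lemma for $F:\C_+\to\D$, gives
\begin{equation}\label{eq:harnack}
\Re q(w)\ge c\,\frac{1-|F(w)|}{1+|F(w)|}\ge\frac c4\bigl(1-|F(w)|^2\bigr)\ge\frac c2\,|F'(w)|\Re w.
\end{equation}
Let $d=|b-a|$, and let $w_r$ be the point of $[a,b]$ at distance $r$ from $a$. Put $\ell(r)=\int_0^r|F'(w_s)|\,ds$, so that $\ell(r)\le Lr$. By \eqref{eq:harnack} and Lemma \ref{lem:chord},
\[
|\Phi_t(z)-z|^2\le\ell(d)^2=2\int_0^d\ell(r)\,\ell'(r)\,dr\le2L\int_0^d r\,|F'(w_r)|\,dr\le\frac{4L}{c}\,t.\qedhere
\]
\end{proof}

The exponent $1/2$ was shown to be optimal in \cite[Section 6]{CGR}. A variant of the example given there shows that our constant is optimal too.

\begin{example}\label{ex:sharp}
Conjugation by a rotation leaves $|\tau|$ and $p(0)$ unchanged, so it is enough to consider $0\le\tau\le1$. Take $p(z)=(1-z)/(1+z)$. Then $p(0)=1$, and Theorem \ref{thm:disc} gives $C=2(1+\tau)\le4$. The generator is real on $(-1,1)$, so orbits starting in this interval stay in it.

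For $0<t<1$, let $x=-1+t$ and $y(u)=1+\Phi_u(x)$. With $X$ as above,
\[
(y^2)'(u)=2X(\Phi_u(x))\,(1-\Phi_u(x)).
\]
By Theorem \ref{thm:disc}, $0<y(u)\le t+4\sqrt t$ for $0\le u\le t$. So, as $t\to0^+$, the right-hand side above tends to $4X(-1)=4(1+\tau)^2$, uniformly in $u\in[0,t]$. It follows that $y(t)^2=4(1+\tau)^2t+o(t)$. Since $\Phi_t(x)-x=y(t)-t$, we conclude that
\[
\lim_{t\to0^+}\frac1{\sqrt t}\,\sup_{z\in\D}|\Phi_t(z)-z|=2(1+\tau).
\]
\end{example}

\end{document}
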